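\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem}

\def\Fcal{{\mathcal{F}}}
\def\Gcal{{\mathcal{G}}}
\def\Hcal{{\mathcal{H}}}
\def\Ccal{{\mathcal{C}}}
\def\Vcal{{\mathcal{V}}}
\def\Wcal{{\mathcal{W}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathfrak{X}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{corollary}[Thm]{Corollary}

\title[Exact tightness criteria with a predictable clock]{Exact tightness
criteria for processes controlled by a discontinuous predictable clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bansaye, Kurtz and Simatos proved a tightness criterion for processes whose
increments are controlled by convergent non-decreasing processes $F_n$ known at
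time zero. We allow any predictable $F_n$ and determine exactly which limits $F$
then force tightness: the jumps of $F$ must lie in a predictable set that is
null for the continuous part of $F$. The same condition decides whether
convergence of angle brackets implies tightness of martingales, and it holds for
every pure jump limit. We also find the exact condition when the control is only
of Aldous type, and when the filtrations are prescribed. Branching processes
that act on their own environment serve as an illustration.
\end{abstract}

\maketitle

\section{Main results: statement and discussion}

\subsection*{Statement}
Given a complete separable metric space $(\X,d)$, we write $D_\X$ for the
Skorohod space of $\X$-valued paths on $[0,\infty)$ with its $J_1$ topology, and
$\Rightarrow$ for convergence in law. Jump sizes are denoted by
$\Delta x(t)=d(x(t-),x(t))$, where $x(0-)=x(0)$. Let $\Vcal\subset D_\R$ consist
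of the non-decreasing paths starting from $0$. Each $f\in\Vcal$ splits as
$f=f^c+f^d$, where $f^d(t)=\sum_{s\le t}\Delta f(s)$ and $f^c$ is continuous.

For every $n\ge1$, a filtration $\{\Fcal^n_t\}$ satisfying the usual conditions
carries three processes:
\begin{enumerate}[label=\roman*)]
\item an adapted process $X_n$ with paths in $D_\X$;
\item a \emph{predictable} process $F_n$ with paths in $\Vcal$, called the
\emph{clock};
\item an adapted c\`adl\`ag process $S_n$ with values in a Polish space
$\mathfrak S$.
\end{enumerate}
The process $S_n$ records side information, such as an environment, and may be
taken constant. The pair $W_n=(F_n,S_n)$ is a random element of
$\Wcal=\Vcal\times D_{\mathfrak S}$, which has the product topology. A limit
$(F,S)$ is always realized as the canonical process on $\Wcal$. Its natural
filtration is $\{\Gcal^0_t\}$, with usual augmentation $\{\Gcal_t\}$.

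\begin{Thm}\label{thm}
Let $(F_n,S_n)\Rightarrow(F,S)$, and suppose that:
\begin{enumerate}[label=\textnormal{A\arabic*)},ref=\textnormal{A\arabic*}]
\item\label{A1} For every rational $t\ge0$, the sequence $(X_n(t))$ is tight
in $\X$.
\item\label{A2} For every $\eps>0$ there is a constant $C_\eps>0$ such that, for
all $n$ and all bounded stopping times $\sigma\le\tau$,
\[
\P\big(d(X_n(\sigma),X_n(\tau))>\eps\big)\le
C_\eps\,\E\big[F_n(\tau)-F_n(\sigma)\big].
\]
\item\label{A3} There is a $\{\Gcal_t\}$-predictable set $H$ such that, almost
surely,
\[
\{t:\Delta F(t)>0\}\subset H\qquad\text{and}\qquad
\int_0^\infty\one_H\,\d F^c=0 .
\]
\end{enumerate}
Then $(X_n,F_n)$ is tight in $D_{\X\times\R}$. In particular, $(X_n)$ is tight
in $D_\X$.

Conversely, let $(F,S)$ have any law on $\Wcal$ for which \ref{A3} fails. Then
there are $(F_n,S_n)\Rightarrow(F,S)$ and real processes $X_n$ satisfying
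\ref{A1} and \ref{A2} such that no subsequence of $(X_n)$ is tight. One can take
for $X_n$ a locally square integrable martingale with $X_n(0)=0$ and
$\langle X_n\rangle=F_n$.
\end{Thm}

With $S$ constant, this gives the exact range of validity of Rebolledo's
criterion.

\begin{corollary}\label{cor:mart}
For a process $F$ with paths in $\Vcal$, the following are equivalent:
\begin{enumerate}[label=\textnormal{\alph*)}]
\item every sequence of real locally square integrable martingales $M_n$ with
$M_n(0)=0$ and $\langle M_n\rangle\Rightarrow F$ is tight;
\item $F$ satisfies \ref{A3} in its own filtration.
\end{enumerate}
Both hold whenever $F^c=0$. For a subordinator, they hold if and only if its
drift or its L\'evy measure vanishes.
\end{corollary}

\begin{proof}
Take $F_n=\langle M_n\rangle$. Chebyshev's inequality gives \ref{A2} with
$C_\eps=\eps^{-2}$, and Lenglart's inequality
$\P(|M_n(t)|>K)\le L/K^2+\P(F_n(t)\ge L)$ gives \ref{A1}. The equivalence thus
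follows from Theorem~\ref{thm}. If $F^c=0$, take for $H$ the whole space, and if
$F^d=0$, take $H$ empty. For a subordinator with positive drift, a predictable
$\d F^c$-null set is Lebesgue null, so by the compensation formula it almost
surely contains no jump.
\end{proof}

The linear bound in \ref{A2} can be relaxed to a qualitative one, and the cost
of doing so can again be determined exactly. Put $A_n(t)=t+F_n(t)$ and
\[
\alpha_n(\eps,\eta,T)=\sup\,\P\big(d(X_n(\sigma),X_n(\tau))>\eps\big),
\]
where the supremum runs over the stopping times $\sigma\le\tau\le T$ such that
$A_n(\tau)-A_n(\sigma)\le\eta$ almost surely.

\begin{Thm}\label{thm:weak}
Let $(F_n,S_n)\Rightarrow(F,S)$, and suppose that \ref{A1} holds together with:
\begin{enumerate}[label=\textnormal{A\arabic*')},ref=\textnormal{A\arabic*'},start=2]
\item\label{A2w} $\lim_{\eta\to0}\limsup_n\alpha_n(\eps,\eta,T)=0$ for all
$\eps,T>0$.
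\item\label{A3w} The jumps of $F$ are accessible: almost surely, they all occur
at times belonging to a fixed sequence of $\{\Gcal_t\}$-predictable times.
\end{enumerate}
Then $(X_n,F_n)$ is tight in $D_{\X\times\R}$. Conversely, for any law on
$\Wcal$ for which \ref{A3w} fails, there are $(F_n,S_n)\Rightarrow(F,S)$ and
$\{0,1\}$-valued processes $X_n$ satisfying \ref{A2w} such that no subsequence
of $(X_n)$ is tight.
\end{Thm}

These converses concern the limit law, the approximating clocks being free. The
last result characterizes the good clocks when the sequence $(F_n)$ and its
filtrations are prescribed. No convergence is assumed. Let
$\widehat F_n(t)=F_n^c(t)+\sum_{s\le t}1\wedge\Delta F_n(s)$. We call a sequence
of stopping times $\rho_n\in(0,\infty]$ \emph{dominated} if there is a constant
$C$ such that
\[
\P(\sigma<\rho_n\le\tau)\le C\,\E\big[F_n(\tau)-F_n(\sigma)\big]
\]
for all $n$ and all bounded stopping times $\sigma\le\tau$.

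\begin{Thm}\label{thm:fixed}
For given filtrations and clocks $F_n$, the following are equivalent:
\begin{enumerate}[label=\textnormal{\alph*)}]
\item for every $\X$, every sequence $(X_n)$ satisfying \ref{A1} and \ref{A2} is
tight;
\item $(\widehat F_n)$ is tight in $D_\R$ and, for every dominated sequence
$(\rho_n)$ and all $\eps,T>0$,
\begin{equation}\label{eq:dominated}
\lim_{\delta\to0}\limsup_{n\to\infty}\,
\P\big(\rho_n\le T,\ F_n(\rho_n+\delta)-F_n(\rho_n)>\eps\big)=0 .
\end{equation}
\end{enumerate}
\end{Thm}

\subsection*{Discussion}
Our starting point is Theorem~1 of Bansaye, Kurtz and Simatos~\cite{BKS}. It
gives tightness under compact containment when $F_n\Rightarrow F$, the whole
path of $F_n$ is $\Fcal^n_0$-measurable, and for some $\beta>0$
\begin{equation}\label{eq:BKS}
\E\big[1\wedge d(X_n(s),X_n(t))^\beta\mid\Fcal^n_s\big]\le F_n(t)-F_n(s),
\qquad s\le t .
\end{equation}
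This is a special case of Theorem~\ref{thm}. Indeed, we show in
Section~\ref{sec:BKS} that these hypotheses imply \ref{A2}. Moreover, if we let
$S_n(t)$ be the whole path $F_n$ for every $t$, then $F$ is $\Gcal_0$-measurable
and \ref{A3} holds with $H=\{\Delta F>0\}$.

The criterion of Aldous~\cite{Aldous} is Theorem~\ref{thm:weak} with $F_n=0$,
and Corollary~\ref{cor:mart} for continuous $F$ is due to
Rebolledo~\cite{Rebolledo}. The closest earlier work is that of Jacod, M\'emin
and M\'etivier~\cite{JMM}; see also~\cite[Section~VI.5]{JS}. They treat
predictable clocks with discontinuous limits under various sufficient
conditions: for instance, $F$ is deterministic, or has its increments dominated
by those of a deterministic function, or is predictable in its own filtration.
Such conditions make the jumps of $F$ accessible, and the direct half of
Theorem~\ref{thm:weak} should be seen as a variant of their results. It has also
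been known since that work that convergence of the clocks alone is not enough.
Our converses build on the familiar obstruction, a Poisson jump followed shortly
afterwards by a predictable one.

The contribution here is the threshold \ref{A3}, together with the proofs of
necessity. Condition \ref{A3} says that $F^c$ and $F^d$ induce mutually singular
measures on the predictable $\sigma$-field. It follows from \ref{A3w}, but it
also allows totally inaccessible jumps, even a dense set of them. For example,
let $N$ be a Poisson process and $c$ a continuous singular function in $\Vcal$.
Then \ref{A3} holds for $N(t)$, for $t+N(c(t))$ and for stable subordinators,
and it fails for $t+N(t)$. So the substitution of $t+F_n(t)$ for $F_n(t)$, which
is harmless in~\cite{BKS}, can destroy \ref{A3}.

For martingales with discontinuous limiting brackets, R\'emillard and
Vaillancourt~\cite{RV} study convergence to a time-changed Brownian motion under
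additional hypotheses on the brackets. There are also characterizations of the
tightness of an individual sequence through two consecutive increments:
see~\cite[Section~3.8]{EK}, \cite{GH}, and~\cite{SW} for the $M_1$ topology. Our
question is a different one, namely when a bound on a single increment suffices.

Finally, predictability of the clock cannot be weakened to adaptedness. Let $e$
be a standard exponential variable and $F_n(t)=\ind{t\ge1+e/n}$. The compensator
$X_n(t)=e\wedge n(t-1)^+$ of $F_n$ satisfies \ref{A1} and \ref{A2}, and $F_n$
has a deterministic limit, but $(X_n)$ is not tight.

\section{Proof of Theorem~\ref{thm}}

We use freely the general theory of processes, as in~\cite[Chapter~I]{JS}, and
the following facts on the $J_1$ topology. Let $w'(x,\delta,T)$ be the infimum,
over the subdivisions $0=t_0<\dots<t_{m-1}<T\le t_m$ with steps larger than
$\delta$, of the largest oscillation of $x$ on a cell $[t_i,t_{i+1})$.
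\begin{enumerate}[label=(J\arabic*),ref=(J\arabic*)]
\item\label{J1} $(X_n)$ is tight if and only if \ref{A1} holds and
$\lim_{\delta\to0}\limsup_n\P(w'(X_n,\delta,T)\ge\eps)=0$ for all $\eps,T>0$
\cite[Corollary~3.7.4]{EK}.
\item\label{J2} Let $f_m\to f$ in $\Vcal$ and $t_m\to t$. Then
$\liminf_m f_m(t_m-)\ge f(t-)$. If moreover $\inf_m\Delta f_m(t_m)>0$, then
$f_m(t_m-)\to f(t-)$ and $f_m(t_m)\to f(t)$ \cite[Proposition~3.6.5]{EK}.
\item\label{J3} If $g$ is continuous and vanishes near $0$, then
$f\mapsto f-\sum_{s\le\cdot}g(\Delta f(s))$ is continuous from $\Vcal$ to $D_\R$
\cite[Section~VI.2]{JS}.
\end{enumerate}

\subsection*{First step}
We record two estimates. The first holds without any assumption on $X_n$.

\begin{Lem}\label{lem:local}
For all stopping times $\sigma\le\tau$,
\[
\P\big(\tau\le T,\ A_n(\tau)-A_n(\sigma)<\eta,\
d(X_n(\sigma),X_n(\tau))>\eps\big)\le\alpha_n(\eps,\eta,T).
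\]
\end{Lem}

\begin{proof}
We may replace $\sigma,\tau$ by $\sigma\wedge T,\tau\wedge T$. The time
$\rho=\inf\{t:A_n(t)-A_n(t\wedge\sigma)\ge\eta\}$ is the d\'ebut of a
predictable set containing its graph, so it is predictable, and $\rho>\sigma$.
Let $(\rho_m)$ announce $\rho$ and put $\tau_m=\sigma\vee(\tau\wedge\rho_m)$.
Since $\tau_m<\rho$, the pair $(\sigma,\tau_m)$ is admissible in the definition
of $\alpha_n$. On the event in the statement $\tau<\rho$, so $\tau_m=\tau$ for
large $m$. Fatou's lemma concludes.
\end{proof}

\begin{Lem}\label{lem:jumps}
Under \ref{A2}, every predictable process $K\ge0$ satisfies
\[
\E\sum_{t>0}K(t)\ind{\Delta X_n(t)>\eps}\le C_\eps\,\E\int_0^\infty K\,\d F_n .
\]
\end{Lem}

\begin{proof}
Let $\sigma\le\tau$ be bounded stopping times. Apply \ref{A2} to consecutive
terms of the sequence $\sigma\vee(k2^{-m}\wedge\tau)$, $k\ge0$, sum over $k$ and
let $m\to\infty$. Fatou's lemma gives the claim for $K=\one_{(\sigma,\tau]}$.

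Since $F_n$ is predictable, there are bounded stopping times
$\rho_j\uparrow\infty$ such that $F_n(\rho_j)$ is bounded. On $(0,\rho_j]$ both
sides of the claim define finite measures. The inequality between them holds on
finite disjoint unions of intervals $(\sigma,\tau]$, which form an algebra
generating the predictable subsets of $(0,\rho_j]$. The monotone class theorem
and monotone convergence give the general case.
\end{proof}

\subsection*{Second step}
We show that tightness can fail in only one way: a jump of $X_n$ is closely
followed by a jump of the clock. For a c\`adl\`ag process $Y$, let
\[
\Gamma_n(Y;\eps,\delta,T)=\big\{\exists\,s<t\le T:\ t-s\le\delta,\
\Delta Y(s)>\eps,\ \Delta F_n(t)>\eps\big\},
\]
and consider the condition
\begin{equation}\label{eq:collision}
\lim_{\delta\to0}\limsup_{n\to\infty}\,
\P\big(\Gamma_n(X_n;\eps,\delta,T)\big)=0\qquad\text{for all }\eps,T>0 .
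\end{equation}
If $(F_n)$ is tight, then by \ref{J1} this condition holds with $F_n$ in place
of $X_n$.

\begin{Lem}\label{lem:reduction}
Suppose that $(F_n)$ is tight and that \ref{A1} and \ref{A2w} hold.
\begin{enumerate}[label=\textnormal{\roman*)}]
\item For all $\eps,T>0$, the variables $\#\{t\le T:\Delta X_n(t)>\eps\}$ form a
tight sequence.
\item If \eqref{eq:collision} holds, then $(X_n,F_n)$ is tight in
$D_{\X\times\R}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with the counting argument of Aldous~\cite{Aldous}, measuring time with
$A_n$. Fix $\eps,a>0$ and $T>1$. Let $\theta_0=0$ and
\[
\theta_{k+1}=\inf\{t>\theta_k:d(X_n(\theta_k),X_n(t))>\eps\}.
\]
The oscillation of $X_n$ on $[\theta_k,\theta_{k+1})$ is at most $2\eps$, so
every jump larger than $2\eps$ occurs at some $\theta_k$. By
Lemma~\ref{lem:local}, each event
\[
B_k=\{\theta_{k+1}\le T,\ A_n(\theta_{k+1})-A_n(\theta_k)<\eta\}
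\]
has probability at most $\alpha_n(\eps/2,\eta,T)$. If $\theta_N\le T$ and
$A_n(T)\le N\eta/2$, then at least $N/2$ of the events $B_0,\dots,B_{N-1}$
occur. Hence
\[
\P(\theta_N\le T)\le\P(A_n(T)>N\eta/2)+2\alpha_n(\eps/2,\eta,T).
\]
Choosing $\eta$ small and then $N$ large gives $\limsup_n\P(\theta_N\le T)<a$.
This proves i).

For ii), keep this $N$ and decrease $\eta$ until
$N\limsup_n\alpha_n(\eps/2,\eta,T)<a$. The sequence $(A_n)$ is tight, and
\eqref{eq:collision} holds. So there is $\delta\in(0,1)$ such that, for large
$n$, the following properties hold together with probability at least $1-4a$:
\begin{enumerate}[label=(\alph*)]
\item $A_n(\theta_{k+1})-A_n(\theta_k)\ge\eta$ whenever $\theta_{k+1}\le T$;
\item $w'(A_n,\delta,T+1)<\eta/4$;
\item there are no $s<u\le T$ with $u-s\le\delta$, $\Delta X_n(s)>2\eps$ and
$\Delta F_n(u)>\eta/2$.
\end{enumerate}
Work on this event and take a subdivision witnessing (b). By (a), each cell
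contains at most one of the $\theta_k\le T$. In particular $\theta_1>\delta$. An
interval $I\subset[0,T]$ of length at most $\delta$ meets at most two cells, so
it contains at most two of the $\theta_k$. If it contains two, say $s<t$, they
are separated by a single subdivision point $u\in(s,t]$. Then (a) and (b) give
$\Delta F_n(u)>\eta/2$, and (c) gives $\Delta X_n(s)\le2\eps$.

It follows that the points of $\{0\}\cup\{t\le T:\Delta X_n(t)>2\eps\}$ are more
than $\delta$ apart. Complete this set to a subdivision with steps in
$(\delta/2,\delta]$. The $\theta_k$ cut each of its cells contained in $[0,T]$
into at most three pieces. On each piece $X_n$ oscillates by at most $2\eps$,
and the jumps between pieces are at most $2\eps$. Thus
$w'(X_n,\delta/2,T-1)\le10\eps$, and $(X_n)$ is tight by \ref{J1}.

With the maximum metric on $\X\times\R$, the pair $(X_n,F_n)$ also satisfies
\ref{A1}, \ref{A2w} and \eqref{eq:collision}. The same argument therefore
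applies to it.
\end{proof}

\subsection*{Third step}
Condition \ref{A2} gives $\alpha_n(\eps,\eta,T)\le C_\eps\eta$, hence \ref{A2w}.
To prove the direct half of the theorem, it remains to derive
\eqref{eq:collision} from \ref{A3}. We replace $\one_H$ by a continuous
functional of the past. Evaluated along $W_n$, this functional is large shortly
before every large jump of $F_n$, while Lemma~\ref{lem:jumps} makes it unlikely
that $X_n$ jumps at such times.

Let $\Ccal$ be the set of jointly continuous functions
$h:[0,\infty)\times\Wcal\to[0,1]$ such that $h(t,\cdot)$ is
$\Gcal^0_t$-measurable for every $t$. For $h\in\Ccal$, the process
$h(\cdot,W_n)$ is continuous and $\{\Fcal^n_t\}$-adapted, hence predictable.

\begin{Lem}\label{lem:density}
Let $\mu$ be a finite measure on the $\{\Gcal_t\}$-predictable subsets of
$(0,\infty)\times\Wcal$ that vanishes on evanescent sets. Then
$\inf_{h\in\Ccal}\int|h-\one_H|\,\d\mu=0$ for every predictable set $H$.
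\end{Lem}

\begin{proof}
The bounded, jointly continuous, $\{\Gcal^0_t\}$-adapted functions form an
algebra containing the constants. For $s\le r$ and $g$ bounded and continuous on
$\R\times\mathfrak S$, this algebra contains
\[
(t,w)\mapsto\big(1\wedge m(t-r)^+\big)\;
m\int_{s\wedge t}^{(s+1/m)\wedge t}g(w(v))\,\d v ,
\]
because convergence in $\Wcal$ implies pointwise convergence outside a countable
set. As $m\to\infty$, these functions converge to $\ind{t>r}\,g(w(s))$. The
$\sigma$-field generated by the algebra therefore contains $(r,\infty)\times B$
for all $B\in\Gcal^0_r$. Hence it contains every $\{\Gcal_t\}$-predictable
subset of $(0,\infty)\times\Wcal$, up to an evanescent set. By the functional
monotone class theorem the algebra is dense in $L^1(\mu)$. It remains to
truncate to $[0,1]$.
\end{proof}

Fix $\eps,T>0$ and $0<a<\eps/2$. With $H$ as in \ref{A3}, we have almost surely
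\[
\int_0^T|h-\one_H|\,\d F=\int_0^Th\,\d F^c+\sum_{t\le T}(1-h(t))\Delta F(t).
\]
Apply Lemma~\ref{lem:density} to
$\mu(\cdot)=\E[e^{-F(T)}\int_0^T\one_{(\cdot)}\,\d F]$. We obtain $h\in\Ccal$
such that the last display is smaller than $a$ with probability greater than
$1-a$. On that event,
\begin{equation}\label{eq:alarm}
\int_0^Th\,\d F^c<a,\qquad\text{and}\qquad
h(t)>1/2\ \text{ whenever $t\le T$ and $\Delta F(t)\ge\eps$.}
\end{equation}

For $b>0$ and $f\in\Vcal$, let $\chi_b(x)=1\wedge(2-x/b)^+$ and
$f^{[b]}(t)=\int_{[0,t]}\chi_b(\Delta f)\,\d f$. Let $O_{b,\delta}$ be the set
of $w\in\Wcal$, with first component $f$, such that:
\begin{enumerate}[label=\roman*)]
\item $\int_{[0,T]}h(t,w)\,\d f^{[b]}(t)<a$;
\item $h(s,w)>1/2$ whenever $0\le s\le t\le T$, $t-s\le\delta$ and
$\Delta f(t)\ge\eps$.
\end{enumerate}
These sets increase as $b,\delta\downarrow0$. By dominated convergence and the
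continuity of $h$, their union contains the event \eqref{eq:alarm}. We can thus
fix $b\le\eps$ and $\delta$ such that $O=O_{b,\delta}$ has probability greater
than $1-a$.

The set $O$ is open. Indeed, let $w_m\to w$. By \ref{J3} the measures
$\d f_m^{[b]}$ converge vaguely to $\d f^{[b]}$, and
$h(\cdot,w_m)\to h(\cdot,w)$ uniformly on $[0,T]$. So the integral in i) is
upper semicontinuous. Next, if ii) fails for each $w_m$ at some $(s_m,t_m)$,
then by \ref{J2} it fails for $w$ at any limit point of $(s_m,t_m)$. The
portmanteau theorem now gives
\begin{equation}\label{eq:open}
\limsup_{n\to\infty}\P(W_n\notin O)\le a .
\end{equation}

The processes $K_n(t)=h(t,W_n)\chi_b(\Delta F_n(t))$ and
$I_n(t)=\int_{[0,t]}K_n\,\d F_n$ are predictable, and
$\int K_n\ind{I_n<a}\,\d F_n\le a$. By Lemma~\ref{lem:jumps},
\begin{equation}\label{eq:count}
\E\sum_{s>0}K_n(s)\ind{I_n(s)<a}\ind{\Delta X_n(s)>\eps}\le C_\eps a .
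\end{equation}
Let $\delta'\le\delta$. Suppose that $W_n\in O$ and that
$\Gamma_n(X_n;\eps,\delta',T)$ occurs, at times $s<t$. If $\Delta F_n(s)>b$,
then $\Gamma_n(F_n;b,\delta',T)$ occurs. Otherwise $K_n(s)>1/2$ by ii) and
$I_n(s)<a$ by i), so the sum in \eqref{eq:count} exceeds $1/2$. Therefore
\[
\P\big(\Gamma_n(X_n;\eps,\delta',T)\big)\le
\P(W_n\notin O)+\P\big(\Gamma_n(F_n;b,\delta',T)\big)+2C_\eps a .
\]
Let $n\to\infty$ and then $\delta'\to0$. By \eqref{eq:open} and the tightness of
$(F_n)$, the limit in \eqref{eq:collision} is at most $(1+2C_\eps)a$. Since $a$
is arbitrary, \eqref{eq:collision} holds, and Lemma~\ref{lem:reduction} gives
the tightness of $(X_n,F_n)$.

\subsection*{Fourth step}
We turn to the converse, and suppose that \ref{A3} fails. Let $(U_k)$ be
$\{\Gcal_t\}$-stopping times whose graphs have union $\{\Delta F>0\}$. On the
predictable $\sigma$-field, consider the $\sigma$-finite measures
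\[
\mu^c(H)=\E\int_0^\infty\one_H\,\d F^c,\qquad
\nu_k(H)=\P(U_k<\infty,\ U_k\in H).
\]
If every $\nu_k$ were carried by a $\mu^c$-null set, the union of these sets
would satisfy \ref{A3}. So some $\nu_k$ has a non-zero absolutely continuous
part. There are then a predictable set $G$, a constant $L>0$ and a predictable
process $0\le\lambda\le L$ such that $\nu_k(G)>0$ and
$\one_G\,\nu_k=\lambda\,\mu^c$.

Let $U=U_k$ if $U_k\in G$, and $U=\infty$ otherwise. Then $\P(U<\infty)>0$, we
have $\Delta F(U)>0$ on $\{U<\infty\}$, and the compensator of
$N=\one_{[U,\infty)}$ is the continuous process
$\Lambda=\int_0^\cdot\lambda\,\d F^c$. Hence $M=(N-\Lambda)/\sqrt L$ is a square
integrable martingale with bracket $\Lambda/L$.

We define the clocks by delaying the jumps of $F$:
\begin{equation}\label{eq:delay}
F_n(t)=F^c(t)+F^d\big((t-1/n)^+\big),\qquad S_n=S .
\end{equation}
The second term of $F_n$ is the pointwise limit of its averages over
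$[t,t+1/m]$, $m\ge n$, which are continuous and adapted. So $F_n$ is
predictable. The time changes $t\mapsto t+(t\wedge 1/n)$ show that $F_n\to F$ in
$D_\R$ for every path.

Since $\lambda\le L$, the predictable process $R_n=F_n-\Lambda/L$ has paths in
$\Vcal$. Let $B$ be a Brownian motion independent of $\Gcal_\infty$, and put
\[
Y_n=B\circ R_n,\qquad X_n=M+Y_n .
\]
Let $\{\Fcal^n_t\}$ be the usual augmentation of
$\Gcal_t\vee\sigma(Y_n(s),s\le t)$. By independence, $M$ and $M^2-\Lambda/L$ are
martingales for $\{\Gcal_t\vee\sigma(B)\}$, hence for $\{\Fcal^n_t\}$. Given
$\Gcal_\infty$, the increments of $Y_n$ are independent centered Gaussian
variables whose variances are the increments of $R_n$. Localizing with
$\{\Gcal_t\}$-stopping times at which $R_n$ is bounded, we see that $Y_n$ is a
locally square integrable $\{\Fcal^n_t\}$-martingale with bracket $R_n$.
Finally,
\[
\P\big(U<\infty,\ \Delta R_n(U)>0\big)=\E\int\ind{\Delta R_n>0}\,\d\Lambda=0 .
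\]
Thus $Y_n$ is continuous at the only jump time of the finite variation process
$M$. This gives $[M,Y_n]=0$ and $\langle X_n\rangle=\Lambda/L+R_n=F_n$. As in
the proof of Corollary~\ref{cor:mart}, \ref{A1} and \ref{A2} follow.

On $\{U<\infty\}$, the process $X_n$ jumps by $1/\sqrt L$ at time $U$. Its jump
at time $U+1/n$ is, given $\Gcal_\infty$, centered Gaussian with variance
$\Delta F(U)>0$. So there are $\eps,T,p>0$, not depending on $n$, such that with
probability at least $p$ the path of $X_n$ has two jumps larger than $\eps$ in
$[0,T]$ at distance $1/n$. By \ref{J1}, no subsequence is tight.\qed

\section{Proofs of Theorems~\ref{thm:weak} and~\ref{thm:fixed}}

\subsection*{Theorem~\ref{thm:weak}, direct half}
By Lemma~\ref{lem:reduction}, we only have to prove \eqref{eq:collision}.

We first claim that every bounded $\{\Gcal_t\}$-stopping time $\sigma$ is a
limit in probability of $\{\Gcal^0_t\}$-stopping times that are continuous
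functions on $\Wcal$. Say $\sigma\le T'$ with $T'\ge1$, and let
$0<c<1/(4T')$. Lemma~\ref{lem:density} provides $h\in\Ccal$ with
$\E\int_0^{T'+1}|h(t)-\ind{t>\sigma}|\,\d t\le c^2$. Define $\sigma'(w)$ by
\[
\int_0^{\sigma'(w)}\big(h(t,w)+c^2\big)\,\d t=c .
\]
This is a $\{\Gcal^0_t\}$-stopping time. It is continuous in $w$ because the
integrand is continuous and bounded below. With probability at least $1-4c$ we
have $\int_0^{T'+1}|h(t)-\ind{t>\sigma}|\,\d t\le c/4$, and then
$\sigma<\sigma'\le\sigma+2c$. This proves the claim.

Fix $\eps,T,a>0$ and write $A(t)=t+F(t)$. By \ref{A3w} there are predictable
times $\tau_1,\dots,\tau_N$ with values in $(0,T+1]$ which, with probability
greater than $1-a$, include every $t\le T$ with $\Delta F(t)\ge\eps$. Choose
$\eta$ such that $N\limsup_n\alpha_n(\eps/3,\eta,T)<a$. The random set
\[
J_j=\{s\ge0:\ s<\tau_j,\ A(\tau_j-)-A(s-)<\eta\}
\]
is open in $[0,\infty)$, and a sequence announcing $\tau_j$ eventually lies in
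it. By the claim, there are continuous $\{\Gcal^0_t\}$-stopping times $\sigma_j$
such that $\P(\sigma_j\in J_j\text{ for all }j\le N)>1-a$.

Let $O_\delta\subset\Wcal$ be the event that, for every $t\le T$ with
$\Delta F(t)\ge\eps$, there is $j\le N$ such that
\[
\sigma_j<t-\delta\qquad\text{and}\qquad A(t-)-A(\sigma_j-)<\eta .
\]
Then $\P(O_\delta)>1-2a$ for small $\delta$. Moreover $O_\delta$ is open.
Indeed, let $w_m\to w\in O_\delta$, with first components $f_m$ and $f$, and let
$t_m\le T$ satisfy $\Delta f_m(t_m)\ge\eps$. Along a subsequence $t_m\to t$. By
\ref{J2} we have $\Delta f(t)\ge\eps$, and an index $j$ that suits $(w,t)$ also
suits $(w_m,t_m)$ for large $m$. Consequently
$\limsup_n\P(W_n\notin O_\delta)\le2a$.

Suppose that $W_n\in O_\delta$ and that $\Gamma_n(X_n;\eps,\delta,T)$ occurs, at
times $s<t$. For some $j\le N$, the $\{\Fcal^n_t\}$-stopping time
$\sigma=\sigma_j(W_n)$ satisfies $\sigma<s$ and $A_n(s)-A_n(\sigma)<\eta$. Since
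$\Delta X_n(s)>\eps$, the time
$\tau=\inf\{u\ge\sigma:d(X_n(\sigma),X_n(u))>\eps/2\}$ is at most $s$. Applying
Lemma~\ref{lem:local} for each $j$, we get
\[
\limsup_n\P\big(\Gamma_n(X_n;\eps,\delta,T)\big)\le
2a+N\limsup_n\alpha_n(\eps/3,\eta,T)\le3a .
\]
This proves \eqref{eq:collision}.

\subsection*{Theorem~\ref{thm:weak}, converse}
If \ref{A3w} fails, some jump time of $F$ has a non-trivial totally inaccessible
part. So there are $c>0$ and a totally inaccessible time $U$ with
$\P(U<\infty)>0$ and $\Delta F(U)>c$ on $\{U<\infty\}$. The compensator
$\Lambda$ of $\one_{[U,\infty)}$ is continuous and integrable. Take
$\Fcal^n_t=\Gcal_t$, define $(F_n,S_n)$ by \eqref{eq:delay}, and let
$X_n=\one_{[U,U+1/n)}$. No subsequence of $(X_n)$ is tight.

Let $\sigma\le\tau\le T$ satisfy $A_n(\tau)-A_n(\sigma)\le\eta\le c$. Then
$U+1/n\notin(\sigma,\tau]$, so
\[
\P\big(X_n(\sigma)\ne X_n(\tau)\big)\le\P(\sigma<U\le\tau)\le
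\E\sup_{t\le T}\big(\Lambda(t+\eta)-\Lambda(t)\big).
\]
The right-hand side tends to $0$ with $\eta$, which is \ref{A2w}.\qed

\subsection*{Theorem~\ref{thm:fixed}}
Assume b), and let $(X_n)$ satisfy \ref{A1} and \ref{A2}. The process
$\widehat F_n$ is predictable, and any of its increments that is smaller than
$1$ equals the corresponding increment of $F_n$. So \ref{A2w} holds for the
clocks $\widehat F_n$, and Lemma~\ref{lem:reduction} applies to them. Let
$\rho_{n,k}$ be the time of the $k$th jump of $X_n$ larger than $\eps$. For each
$k$, the sequence $(\rho_{n,k})_n$ is dominated by Lemma~\ref{lem:jumps}. The
event $\Gamma_n(X_n;\eps,\delta,T)$, formed with $\widehat F_n$, is contained in
\[
\{\rho_{n,N+1}\le T\}\cup\bigcup_{k\le N}
\big\{\rho_{n,k}\le T,\ F_n(\rho_{n,k}+\delta)-F_n(\rho_{n,k})>\eps\big\}.
\]
Part i) of Lemma~\ref{lem:reduction} and \eqref{eq:dominated} give
\eqref{eq:collision}, and part ii) gives a).

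Now assume a), and let $(\rho_n)$ be dominated; the choice $\rho_n=\infty$ is
always possible. Give $\X=\{0,1\}\times\R/4\Z$ the maximum metric, and put
\[
X_n(t)=\big(\ind{\rho_n\le t},\ \widehat F_n(t)\bmod4\big).
\]
The space $\X$ is compact and \ref{A2} holds with $C_\eps=C+1/\eps$, so $(X_n)$
is tight. Suppose that $w'(X_n,\delta,T+1)<\eps<1$, and take a subdivision
witnessing this. On each cell $[t_i,t_{i+1})$ we have
$\widehat F_n(t)-\widehat F_n(t_i)<\eps$. Otherwise, at the first time this
difference is at least $\eps$, it would lie in $[\eps,2]$, and $X_n$ would have
moved by at least $\eps$. Therefore
\[
w'(\widehat F_n,\delta,T+1)\le\eps\qquad\text{and}\qquad
\widehat F_n(T)\le2(1+T/\delta).
\]
If in addition $\rho_n\le T$, then $\rho_n$ is one of the $t_i$, and so
$F_n(\rho_n+\delta)-F_n(\rho_n)<\eps$. Both parts of b) now follow from
\ref{J1}.\qed

\section{Clocks known at time zero}\label{sec:BKS}

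The hypothesis \eqref{eq:BKS} of~\cite{BKS} involves only deterministic times.
We check here that it implies \ref{A2}, whatever the value of $\beta$. Replacing
$F_n$ by $F_n-F_n(0)$ changes nothing, and the first estimate in the proof shows
that \eqref{eq:BKS} survives the usual augmentation of the filtration.

\begin{Lem}
If $F_n$ is $\Fcal^n_0$-measurable and \eqref{eq:BKS} holds, then \ref{A2} holds
with $C_\eps=c_\beta(1\wedge\eps)^{-\beta}$, where $c_\beta$ depends only on
$\beta$.
\end{Lem}

\begin{proof}
We drop the index $n$, and let $0<r\le1$. If $\theta\le\rho$ are bounded
stopping times and $\rho$ is $\Fcal_\theta$-measurable, then
\begin{equation}\label{eq:one}
\P\big(d(X(\theta),X(\rho))\ge r\mid\Fcal_\theta\big)\le
r^{-\beta}\big(F(\rho)-F(\theta)\big).
\end{equation}
To see this, approximate both times strictly from above by dyadic times, apply
\eqref{eq:BKS} with its right-hand side truncated at $1$, and use
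right-continuity and Markov's inequality.

Next, for arbitrary stopping times $\theta\le\theta'<T$ and $B\in\Fcal_\theta$,
\begin{equation}\label{eq:two}
\P\big(B,\ d(X(\theta),X(\theta'))\ge r,\ F(\theta')-F(\theta)<\eta\big)\le
2(2/r)^\beta\eta\,\P(B).
\end{equation}
Indeed, let $\rho=T\wedge\inf\{t\ge\theta:F(t)-F(\theta)\ge\eta\}$ and
$\rho_m=\theta\vee(\rho-1/m)$. These times are $\Fcal_\theta$-measurable, and
$F(\rho_m)-F(\theta)<\eta$. On the event in \eqref{eq:two}, for large $m$ we
have $\theta'\le\rho_m$, and $X(\rho_m)$ is at distance at least $r/2$ from
$X(\theta)$ or from $X(\theta')$. Apply \eqref{eq:one} to the pairs
$(\theta,\rho_m)$ and $(\theta',\theta'\vee\rho_m)$, and let $m\to\infty$.

Now fix stopping times $\sigma\le\tau<T$, and put $u=\E[F(\tau)-F(\sigma)]$. On
the $\Fcal_0$-measurable event $\{F(T+1)\le L\}$, sum \eqref{eq:one} over the
dyadic intervals $(s,s+2^{-m}]$ with $\sigma\le s<\tau$. Letting $m\to\infty$
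and then $L\to\infty$ yields
\begin{equation}\label{eq:three}
\P\big(\exists\,t\in(\sigma,\tau]:\Delta X(t)>r\big)\le r^{-\beta}u .
\end{equation}

For $\eps\le1$ and $j\ge0$, let
\[
r_j=2^{-j}\eps,\qquad
\theta_j=\inf\{t\ge\sigma:d(X(\sigma),X(t))>r_j\},\qquad
p_j=\P(\theta_j\le\tau).
\]
If $\theta_j\le\tau$ and $X$ has no jump larger than $r_j/4$ in $(\sigma,\tau]$,
then $d(X(\theta_{j+1}),X(\theta_j))\ge r_j/4$. We use \eqref{eq:three},
Markov's inequality for $F(\tau)-F(\sigma)$, and \eqref{eq:two} with
$\theta=\theta_{j+1}\wedge\tau$, $\theta'=\theta_j\wedge\tau$ and
$B=\{\theta_{j+1}\le\tau\}$. This gives, for every $\eta>0$,
\[
p_j\le(4/r_j)^\beta u+u/\eta+2(8/r_j)^\beta\eta\,p_{j+1}.
\]
The choice $\eta=2^{-\beta-2}(r_j/8)^\beta$ leads to
$p_j\le c\,2^{j\beta}\eps^{-\beta}u+2^{-\beta-1}p_{j+1}$, where $c$ depends only
on $\beta$. Iterating and using $p_j\le1$, we get $p_0\le2c\,\eps^{-\beta}u$.
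Since $\P(d(X(\sigma),X(\tau))>\eps)\le p_0$, the lemma follows.
\end{proof}

\section{Galton--Watson processes in an environment with feedback}

When a population influences its environment, conditioning on the whole
environment generally destroys the branching property. The natural clock is then
predictable, but not known at time zero.

For each $n$, let $(\Hcal_{n,k})_{k\ge0}$ be a complete filtration, and let
\[
Z_n(0)=n,\qquad Z_n(k+1)=\sum_{i=1}^{Z_n(k)}\xi_{n,k,i}.
\]
The variables $\xi_{n,k,i}$, $i\ge1$, are $\Hcal_{n,k+1}$-measurable and take
values in $\{0,1,\dots\}$. Given $\Hcal_{n,k}$ they are i.i.d., with finite mean
$m_{n,k}$ and finite variance $v_{n,k}$. The offspring law may thus depend on
the entire past. With $\Fcal^n_t=\Hcal_{n,\lfloor nt\rfloor}$, put
\[
X_n(t)=\frac{Z_n(\lfloor nt\rfloor)}n,\qquad
F_n(t)=\sum_{k<\lfloor nt\rfloor}\Big(|m_{n,k}-1|+\frac{v_{n,k}}n\Big).
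\]

\begin{Lem}\label{lem:GW}
If $(F_n,S_n)\Rightarrow(F,S)$ for some adapted $S_n$, and \ref{A3} holds, then
$(X_n)$ is tight.
\end{Lem}

\begin{proof}
The process $F_n$ is predictable. Since $m\le e^{|m-1|}$, the process
$X_ne^{-F_n}$ is a non-negative supermartingale. So
$T_n^K=\inf\{t:X_n(t)>K\}$ satisfies
\[
\P(T_n^K\le T)\le e^L/K+\P(F_n(T)>L)
\]
for all $L$. This gives compact containment, and it suffices to prove the
tightness of $X_n(\cdot\wedge T^K_n)$ for each $K$. Given $\Hcal_{n,k}$, the
increment of $X_n$ at time $(k+1)/n$ has mean $(m_{n,k}-1)X_n(k/n)$ and variance
$v_{n,k}X_n(k/n)/n$. In the Doob decomposition of the stopped process, the
variation of the drift and the bracket of the martingale part are therefore both
dominated by $K\,\d F_n$. Thus \ref{A2} holds with $C_\eps=2K/\eps+4K/\eps^2$,
and Theorem~\ref{thm} applies.
\end{proof}

\subsection*{Catastrophes at a threshold}
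Let the environment consist of a simple random walk $Q_n$ and of i.i.d.\
Bernoulli variables $\zeta_{n,k}$ with parameter $n^{-1/2}$, independent of
$Q_n$. Both are adapted, and their values at time $k+1$ may be correlated with
the reproduction of generation $k$. Suppose that $v_{n,k}=1$, that $m_{n,k}=1/2$
when $Q_n(k)=0$ and $\zeta_{n,k}=1$, and that $m_{n,k}=1$ otherwise.

Take $S_n(t)=Q_n(\lfloor nt\rfloor)/\sqrt n$. The joint convergence of the walk
and its number of visits to $0$, together with the Poisson approximation, gives
$(F_n,S_n)\Rightarrow(F,S)$ with
\[
F(t)=t+\tfrac12N(\ell(t)).
\]
Here $S$ is a Brownian motion, $\ell$ is its local time at $0$ and $N$ is an
independent Poisson process. The jumps of $F$ are totally inaccessible.
Nevertheless \ref{A3} holds with $H=\{S=0\}$, and $(X_n)$ is tight.

\subsection*{Catastrophes caused by large families}
Condition \ref{A3} cannot be removed from Lemma~\ref{lem:GW}. Let each
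individual have $n+1$ children with probability $n^{-2}$, and one child
otherwise, until a large family first appears. Let the offspring law be
$\delta_0$ in the next generation, and $\delta_1$ afterwards. Then
$F_n\Rightarrow F$ with $F(t)=2(t\wedge e)+\ind{t\ge e}$, where $e$ is a
standard exponential variable. The process $X_n$ jumps from $1$ to a value at
least $2$, and falls to $0$ a time $1/n$ later. Hence $(X_n)$ is not tight.

\end{document}
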